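# Local foliations by area-constrained Willmore spheres: uniqueness without an energy bound, and degenerate centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A punctured neighbourhood of a non-degenerate critical point of the scalar curvature of a Riemannian 3-manifold is foliated by area-constrained Willmore spheres of area $4\pi\varepsilon^2$. Ikoma, Malchiodi and Mondino proved that this foliation is unique among those with Willmore energy below $32\pi$. We remove the energy hypothesis entirely. We also treat degenerate critical points, where the foliations are counted by the critical points of an explicit cubic polynomial in the unit ball.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian 3-manifold with scalar curvature $\mathrm{Sc}$. For a closed surface $\Sigma\subset M$, let $W(\Sigma)=\int_\Sigma H^2$, where $H$ is the trace of the second fundamental form $A$. The surface is *area-constrained Willmore* if $\delta W=\lambda\,\delta|\Sigma|$ for some $\lambda\in\mathbb R$, that is,
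$$\Delta H+\big(|\mathring A|^2+\mathrm{Ric}(\nu,\nu)+\tfrac\lambda2\big)H=0.\tag{1}$$

### Known results

Let $p$ be a non-degenerate critical point of $\mathrm{Sc}$. Ikoma–Malchiodi–Mondino [IMM] and Lamm–Metzger–Schulze [LMS], following Ye's work on constant mean curvature [Y], foliated a punctured neighbourhood of $p$ by area-constrained Willmore spheres $\Sigma_\varepsilon$ of area $4\pi\varepsilon^2$. Theorem 1.1 of [IMM] gives uniqueness among such foliations under the hypothesis
$$\sup_\varepsilon W(\Sigma_\varepsilon)<32\pi .$$
This is the energy of two round spheres. The hypothesis comes from the compactness theorem of Laurain–Mondino [LaM], and I know of no uniqueness result that goes beyond it.

The later position estimates of Metzger [Mz], and Peñuela Diaz's uniqueness theorem for initial data sets [P], assume energy close to that of one round sphere. Huang [H] studies the concentration of embedded spheres under an arbitrary fixed energy bound, allowing several bubbles. The constructions in [IMM, LMS, P] all require a non-degenerate critical point.

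### New results

A *Willmore foliation centred at $p$* is a family of area-constrained Willmore spheres $\Sigma_t=F(S^2\times\{t\})$. Here $F:S^2\times(0,1)\to U\setminus\{p\}$ is a diffeomorphism, $U$ is an open neighbourhood of $p$, and $\Sigma_t\to\{p\}$ as $t\to0$. By Reeb stability, every smooth foliation of a connected punctured neighbourhood by spheres has this product form. We identify two foliations that have the same leaves near $p$.

Call the foliation *admissible* if **at least one** of the following holds for small $t$:

* the area $|\Sigma_t|$ is monotone in $t$;
* $W(\Sigma_t)$ is bounded, by any constant.

A foliation whose leaves are labelled by their area, as in [IMM], is admissible, because a continuous injective function is monotone. So is any foliation by mean convex leaves.

**Theorem 1.** *Let $p$ be any point of $M$. Every admissible Willmore foliation centred at $p$ can be smoothly parametrised near $p$ so that $|\Sigma_\varepsilon|=4\pi\varepsilon^2$. Its leaves have the form*
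$$\Sigma_\varepsilon=\big\{\exp_{q(\varepsilon)}\big(\varepsilon(1+\varphi_\varepsilon(\omega))\omega\big):\omega\in S^2\big\},$$
*where $\|\varphi_\varepsilon\|_{C^k}\le C_k\varepsilon^2$ for every $k$ and $\operatorname{dist}(p,q(\varepsilon))\le\varepsilon+C\varepsilon^3$. Moreover $W(\Sigma_\varepsilon)=16\pi+O(\varepsilon^2)$ and $\nabla\mathrm{Sc}(p)=0$.*

Now let $p$ be any critical point of $\mathrm{Sc}$, and put $N=\ker\nabla^2\mathrm{Sc}(p)$. Define
$$\Psi=\tfrac1{10}\Delta\mathrm{Sc}+\tfrac2{15}|\mathring{\mathrm{Ric}}|^2,\qquad c(v)=\tfrac16\nabla^3\mathrm{Sc}_p(v,v,v)+d\Psi_p(v)\quad(v\in N),$$
where $\mathring{\mathrm{Ric}}$ is the trace-free Ricci tensor. Let $Z$ be the set of critical points $v$ of $c:N\to\mathbb R$ with $|v|\le1$. If $N=\{0\}$, we regard $0$ as a non-degenerate critical point of $c$.

**Theorem 2.**

1. *For every admissible Willmore foliation centred at $p$, each subsequential limit of $\varepsilon^{-1}\exp_p^{-1}(\Sigma_\varepsilon)$ as $\varepsilon\to0$ is a unit sphere with centre in $Z$. If $Z=\emptyset$, there is no such foliation.*
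2. *Let $v\in Z$ be non-degenerate with $|v|<1$. Exactly one admissible Willmore foliation centred at $p$ has $v+S^2$ among these limits. Its rescaled leaves converge smoothly to $v+S^2$.*

*In particular, if all points of $Z$ are non-degenerate and have norm less than $1$, there are exactly $\#Z$ admissible Willmore foliations centred at $p$.*

The case $N=\{0\}$ gives the following.

**Corollary.** *The uniqueness statement in [IMM, Theorem 1.1] holds with no hypothesis on the Willmore energy.*

**Theorem 3.** *Suppose $\mathrm{Sc}$ is constant near $p$. If $p$ is not a critical point of $|\mathrm{Ric}|^2$, there is no admissible Willmore foliation centred at $p$. If $p$ is a non-degenerate critical point of $|\mathrm{Ric}|^2$, there is exactly one.*

**Examples.** Let $f$ be a polynomial on $\mathbb R^3$ with $f=O(|x|^2)$. Choose a polynomial $u=1+O(|x|^4)$ with $-8\Delta u=f$, and let $g=u^4\delta$ near $p=0$. Then $\mathrm{Sc}=f+O(|x|^6)$ and $d\Psi_0=\frac1{10}d(\Delta f)_0$.

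* If $f=x_2^2+x_3^2+x_1^3-\kappa x_1x_2^2$, then $c(se_1)=s^3+\frac{3-\kappa}5s$. There are exactly two admissible foliations for $3<\kappa<18$. There is none for $\kappa<3$ or $\kappa>18$.
* If $f=-x_2^2-x_3^2-x_1^4+x_1x_2^2$, then $c(se_1)=s/5$. There is no admissible foliation, although $p$ is a strict local maximum of $\mathrm{Sc}$.

We make no claim about foliations that have both non-monotone area and unbounded energy near $p$. Theorem 2 does not decide existence when $v$ is degenerate or $|v|=1$.

### Method

The main new step is Lemma 6: a leaf cannot contain two close, nearly parallel sheets, because the other leaves would have to fill the gap between them. This replaces the bound $32\pi$. Before that, a differential inequality along the foliation shows that the energy is automatically bounded.

Several other ideas are borrowed. Estimating $\lambda$ by a dilation is due to Lamm–Metzger [LM]. The scheme of blowing up, inverting and applying Bryant's theorem is that of Kuwert–Schätzle [KS]. The finite-dimensional reduction follows [Y, IMM, LMS]. Higher-order terms of a reduced functional were used for constant mean curvature by Pacard–Xu [PX]. The coefficients in $\Psi$ appear in the Hawking mass expansion of Mondino and Templeton-Browne [MT]. The condition that the centres move with speed less than one appears in [P, Ms].

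## 2. Quoted results

These three results concern surfaces in Euclidean $\mathbb R^3$.

**(Si)** [S, §1] A closed connected surface satisfies $(\operatorname{diam}\Sigma)^2\le C|\Sigma|W(\Sigma)$. It also satisfies $|\Sigma\cap B_r|\le Cr^2W(\Sigma)$ for every ball $B_r$.

**(KS)** [KS, Lemma 4.1] Let $S$ be a properly embedded noncompact Willmore surface with
$$\int_S|A|^2<\infty,\qquad \liminf_{R\to\infty}\frac{|S\cap B_R|}{\pi R^2}<2 .$$
Let $x_0\notin S$ and $I(x)=(x-x_0)/|x-x_0|^2$. Then $I(S)\cup\{0\}$ is a smooth closed embedded Willmore surface.

**(Br)** An embedded Willmore sphere is round. Indeed, by [B], a Willmore sphere is Möbius equivalent to a complete minimal surface with embedded planar ends, and the ends are the preimages of a single point. An embedded sphere gives only one end. The minimal surface is then a plane, by the monotonicity formula.

## 3. The energy is bounded

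In Sections 3–5 we fix an admissible Willmore foliation and normal coordinates $x$ centred at $p$. Bars denote Euclidean quantities. Balls are Euclidean, and integrals of $|\bar A|^2$ use Euclidean area. Constants may depend on $g$ and on the foliation, but not on $t$. Write
$$a(t)=|\Sigma_t|,\qquad W(t)=W(\Sigma_t),\qquad d(t)=\max_{\Sigma_t}|x|.$$

Let $\tau$ be the submersion on $U\setminus\{p\}$ that equals $t$ on $\Sigma_t$. A small punctured ball about $p$ misses $\Sigma_t$ and meets $\{\tau<t\}$. Hence $\Omega_t=\{\tau<t\}\cup\{p\}$ is a neighbourhood of $p$. For small $t$ it is the region enclosed by $\Sigma_t$.

**Lemma 4.** *There are $t_1>0$ and $\Lambda<\infty$ such that $\int_{\Sigma_t}|\bar A|^2\le\Lambda$ and $|\lambda(t)|\le\Lambda$ for all $t\le t_1$.*

*Proof.* Let $X=x^i\partial_i$. Then $\mathcal L_Xg=2g+k$, where $k_{ij}=x^l\partial_lg_{ij}$. Thus $|k|\le C|x|^2$ and $|\nabla k|\le C|x|$. For small $t$,
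$$a\le\int_{\Sigma_t}\operatorname{div}_{\Sigma_t}X=\delta_X|\Sigma_t|=\int_{\Sigma_t}H\,g(X,\nu)\le d\sqrt{aW},$$
so $a\le d^2W$. The Gauss equation and Gauss–Bonnet give $\int|A|^2\le W+Ca\le CW$. Since $|\bar A|\le C(|A|+|x|)$, also $\int|\bar A|^2\le CW$. The leaf encloses the origin, so (Si) gives
$$d^2\le C\,aW.\tag{2}$$

Moving the surface along $X$ is equivalent to varying the metric by $2g+k$. The term $2g$ does not change $W$. The term $k$ changes $H$ at rate $O(|k||A|+|\nabla k|)$, and it changes the area element at relative rate $O(|k|)$. Therefore
$$|\lambda|a\le|\delta_XW|\le C\int_{\Sigma_t}\big(d^2|A|^2+d|A|\big)\le Cd^2W.\tag{3}$$
By (2) and (3), $|\lambda|\le CW^2$. It remains to bound $W$ when $a$ is monotone.

Each leaf satisfies (1), so $W'=\lambda a'$. Hence
$$|(\log W)'|\le Cd^2\,|(\log a)'|.\tag{4}$$
Choose $t_1$ so that $a$ is monotone and $Cd^2\le\frac12$ on $(0,t_1]$.

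If $a$ were nonincreasing in $t$, integrating (4) would give $W\le Ca^{1/2}$. Then $a\le d^2W$ would force $a\to0$ as $t\to0$, contradicting $a\ge a(t_1)$.

So $a$ is nondecreasing, and (4) gives $W\le Ca^{-1/2}$. By (2), $d^2\le Ca^{1/2}$. Substituting this into (4) gives $|(\log W)'|\le Ca^{-1/2}a'$, which is integrable on $(0,t_1]$. ∎

## 4. Leaves do not bound thin slabs

We first record the local estimates that we need.

**Lemma 5.** *Let $\Sigma$ be a leaf $\Sigma_t$ with $t\le t_1$, and let $\rho,r\le1$. Alternatively, let $\Sigma$ be a properly embedded Euclidean Willmore surface, and let $\rho,r>0$ be arbitrary.*

*(a) If $|\bar A|\le1/\rho$ on $\Sigma\cap B_\rho(x)$, then $|\bar\nabla^k\bar A|\le C_k\rho^{-k-1}$ on $\Sigma\cap B_{\rho/2}(x)$.*

*(b) For each $\theta\in(0,1]$ there is $\delta(\theta)>0$ such that $\int_{\Sigma\cap B_r(z)}|\bar A|^2<\delta(\theta)$ implies $|\bar A|\le\theta/r$ on $\Sigma\cap B_{r/2}(z)$.*

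*Proof.* (a) Rescale so that $\rho=1$. The multiplier and all derivatives of the metric coefficients remain bounded. Locally $\Sigma$ is the graph, over a disc of fixed radius, of a function $u$ that is bounded in $C^2$.

The induced metric is uniformly Lipschitz, and $H$ and $\Delta H$ are bounded by (1). Interior $L^q$ estimates bound $H$ in $C^{1,\alpha}$. Schauder estimates for the prescribed mean curvature equation then bound $u$ in $C^{2,\alpha}$, and next in $C^{3,\alpha}$. Alternating between the two equations bounds all derivatives.

(b) Suppose the conclusion fails. Let $x$ maximise $(r-|x-z|)|\bar A|(x)$ on $\Sigma\cap\overline{B_r(z)}$. The maximum exceeds $\theta/2$. Put $\rho=\theta/(4|\bar A|(x))$, so that $\rho\le(r-|x-z|)/2$.

By maximality, $|\bar A|\le2|\bar A|(x)\le1/\rho$ on $\Sigma\cap B_\rho(x)$. By (a), $|\bar A|\ge\theta/(8\rho)$ on an intrinsic disc about $x$ of radius $\theta\rho/C$. This disc contributes at least $\theta^4/C'$ to the integral. Take $\delta(\theta)=\theta^4/C'$. ∎

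Fix a ball $B\subset\Omega_{t_1}$ centred at $p$, of diameter at most $1$. Choose $t_0$ so that $\Sigma_t\subset B$ for all $t\le t_0$.

**Lemma 6.** *There is $\eta>0$ with the following property. Let $Q$ be a closed square of any side length $r$ in any affine plane. No leaf $\Sigma_t$ with $t\le t_0$ contains two disjoint smooth graphs over $Q$ whose heights are both at most $\eta r$ in absolute value.*

*Proof.* Fix an integer $n>\Lambda/\delta(1)$ and put $\eta=1/(60n)$. Suppose that $\Sigma_t$ contains two such graphs $u^-<u^+$. After a Euclidean motion, $Q=[0,r]^2\times\{0\}$.

Choose $Q'$ to be one of the squares $[r/5,2r/5]^2$ and $[3r/5,4r/5]^2$ that does not contain the projection of $p$. For $y\in Q'$, let $I_y$ be the vertical segment over $y$ joining the two graphs. By convexity, $I_y\subset B\setminus\{p\}$. At both endpoints of $I_y$ we have $\tau=t$.

*Step 1: vertical tangencies.* The lower graph is part of a regular level set of $\tau$, so $\partial_3\tau$ is nonzero on it and has constant sign. Define
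$$m(y)=\max_{I_y}\tau\ \text{ if this sign is positive},\qquad m(y)=\min_{I_y}\tau\ \text{ if it is negative}.$$
Then $m:Q'\to(0,t_1)$ is continuous and never equals $t$. The extremum is therefore attained at an interior point of $I_y$. At that point $e_3$ is tangent to the leaf $\Sigma_{m(y)}$.

*Step 2: many tangencies on one leaf.* Divide $Q'$ into $n^2$ equal squares. Let $L_0,\dots,L_n$ be the grid segments crossing $Q'$ in one direction, and $L'_0,\dots,L'_n$ those in the other direction. Every compact interval $m(L_i)$ meets every interval $m(L'_j)$.

If the intervals $m(L_i)$ have no common point, then two of them are disjoint. Any number between those two lies in every $m(L'_j)$. So in either case some value $s\ne t$ is taken by $m$ on each of $n+1$ parallel grid segments.

Put $\rho=r/(10n)$. By Step 1, the leaf $\Sigma_s$ contains $n+1$ points at mutual distance at least $2\rho$ at which $e_3$ is tangent. They lie over $Q'$, strictly between the two graphs.

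*Step 3: contradiction.* The open balls of radius $\rho$ about these points are disjoint. For one of the points, say $z$,
$$\int_{\Sigma_s\cap B_\rho(z)}|\bar A|^2\le\Lambda/n<\delta(1).$$
By Lemma 5(b), $|\bar A|\le1/\rho$ on $\Sigma_s\cap B_{\rho/2}(z)$.

Let $\gamma:[0,\rho/2]\to\Sigma_s$ be the geodesic of the Euclidean induced metric with $\gamma(0)=z$ and $\gamma'(0)=e_3$. Since $|\gamma''|\le1/\rho$, its height increases by at least $3\rho/8>2\eta r$. It stays over $Q$, because $\rho/2<r/5$. Hence $\gamma$ crosses the upper graph. This contradicts $\Sigma_s\cap\Sigma_t=\emptyset$. ∎

## 5. The leaves become round

**Proposition 7.** *Let $\varepsilon(t)=\sqrt{a(t)/4\pi}$, and let $b_t$ be the Euclidean barycentre of $\Sigma_t$. Then $\varepsilon(t)^{-1}(\Sigma_t-b_t)$ converges smoothly, with multiplicity one, to the unit sphere as $t\to0$.*

*Proof.* It suffices to prove this along a subsequence of an arbitrary sequence $t_j\to0$. Let $K_j=\max_{\Sigma_{t_j}}|\bar A|$, attained at $x_j$. Then $K_j\ge1/d(t_j)\to\infty$. Put $S_j=K_j(\Sigma_{t_j}-x_j)$.

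By Lemma 5(a), the second fundamental forms of the $S_j$ and all their derivatives are uniformly bounded. A subsequence therefore has a pointed smooth limit at the origin. This is a complete connected immersion $f:S\to\mathbb R^3$ such that each compact domain $D\subset S$ admits embeddings $\phi_j:D\to S_j$, for large $j$, converging smoothly to $f|_D$.

The rescaled metrics converge to the Euclidean metric, and the rescaled multipliers $\lambda(t_j)/K_j^2$ tend to zero. So $f$ is a Euclidean Willmore immersion, with $|\bar A|\le1$ and equality at the base point. By Lemma 4 and (Si),
$$\int_S|\bar A|^2\le\Lambda,\qquad |f^{-1}(B_R)|\le CR^2\quad\text{for all }R>0.\tag{5}$$
The map $f$ is proper. Otherwise some $f^{-1}(B_R)$ would contain infinitely many disjoint intrinsic discs of a fixed radius, contradicting (5).

Lemma 6 is scale invariant. Applying it to the images under $\phi_j$, over a concentric square of half the side, gives:

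$(*)$ *No two disjoint compact subsets of $S$ are mapped by $f$ diffeomorphically onto graphs of absolute height at most $\eta r/4$ over the same square of side $r$.*

*The map $f$ is injective.* A transverse self-intersection would persist in the embedded surfaces $S_j$. A tangential one would violate $(*)$ over a small square in the common tangent plane. We may thus regard $S$ as a properly embedded surface.

*The surface $S$ is compact.* Suppose it is not. By (5), and by Lemma 5(b) applied to $S$ in $B_{|y|/2}(y)$, we have $|y||\bar A|(y)\to0$ as $y\to\infty$ in $S$. Together with the area bound, this shows that for some $R_i\to\infty$ the surfaces $S/R_i$ converge on $\mathbb R^3\setminus\{0\}$ to a union of planes. The convergence is smooth, with finite multiplicities.

Two of these planes cannot cross, because $S$ is embedded. Two parallel planes, or one plane of multiplicity at least two, would violate $(*)$ over a large square far from the origin. So the limit consists of at most one plane, with multiplicity one. By (5), no area concentrates at the origin. Hence
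$$\limsup_{i\to\infty}\frac{|S\cap B_{R_i}|}{\pi R_i^2}\le1.$$

By (KS), $\hat S=I(S)\cup\{0\}$ is a smooth closed embedded Willmore surface. The complement in $\hat S$ of a small open disc about $0$ is diffeomorphic to a compact domain of $S$, and so it embeds in the sphere $S_j$. Thus $\hat S$ has genus zero, and it is round by (Br). Then $S$ is a plane, which contradicts $|\bar A|=1$ at the base point.

Since $S$ is compact and $S_j$ is connected, $\phi_j:S\to S_j$ is a diffeomorphism for large $j$. So $S$ is an embedded Willmore sphere, and it is round by (Br). Normalising the area and the barycentre finishes the proof. ∎

## 6. The reduced functional and the proof of Theorem 1

We set up the reduction in a form that is smooth across $\varepsilon=0$.

Identify $T_qM$ with $\mathbb R^3$, for $q$ near $p$, by a smooth orthonormal frame that equals the coordinate frame at $p$. For small $\varepsilon$ of either sign, let
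$$g_{\varepsilon,q}=(\exp_q^*g)_{ij}(\varepsilon y)\,dy^idy^j,\qquad |y|<3.$$
These metrics are smooth in $(\varepsilon,q,y)$ and equal $\delta+O(\varepsilon^2)$.

For small $\varphi\in C^{4,\alpha}(S^2)$, let $S_\varphi=\{(1+\varphi(\omega))\omega:\omega\in S^2\}$. Let $\mathcal W$ and $\mathcal A$ be its Willmore energy and area in $g_{\varepsilon,q}$. Let $\mathcal W'$ and $\mathcal A'$ be their gradients in $\varphi$ for the round $L^2$ product. With $\mathcal K=\operatorname{span}(\omega_1,\omega_2,\omega_3)$, consider the system
$$\varphi\perp\mathcal K,\qquad \mathcal W'-\mu\mathcal A'\in\mathcal K,\qquad\mathcal A=4\pi.\tag{6}$$
At $\varepsilon=0$ it is solved by $(\varphi,\mu)=(0,0)$. The linearisation there is
$$(\psi,\dot\mu)\mapsto\Big(2\Delta(\Delta+2)\psi-2\dot\mu,\ 2\int_{S^2}\psi\Big).$$
This is an isomorphism from $(C^{4,\alpha}\cap\mathcal K^\perp)\times\mathbb R$ onto $(C^{0,\alpha}\cap\mathcal K^\perp)\times\mathbb R$.

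By the implicit function theorem, for $(\varepsilon,q)$ near $(0,p)$ the system has a unique solution $(\varphi_{\varepsilon,q},\mu_{\varepsilon,q})$ in a fixed neighbourhood of zero. By elliptic regularity the solution is smooth in $(\varepsilon,q,\omega)$. It is $O(\varepsilon^2)$ in every $C^k(S^2)$, because $\partial_\varepsilon g_{\varepsilon,q}$ vanishes at $\varepsilon=0$. Put
$$\Sigma(\varepsilon,q)=\exp_q(\varepsilon S_{\varphi_{\varepsilon,q}}),\qquad\Phi(\varepsilon,q)=\mathcal W(\varepsilon,q,\varphi_{\varepsilon,q}).$$
By uniqueness, neither depends on the frame. Changing the sign of $\varepsilon$ amounts to changing the sign of the frame, so $\Phi$ is even in $\varepsilon$.

Differentiating the parametrisation shows that a smooth family $\Sigma(\varepsilon(t),q(t))$ with $\varepsilon>0$ has outward normal speed
$$\dot\varepsilon+\dot q\cdot\omega+O(\varepsilon)\big(|\dot\varepsilon|+|\dot q|\big).\tag{7}$$

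**Lemma 8.** *For small $\varepsilon>0$, the sphere $\Sigma(\varepsilon,q)$ is area-constrained Willmore if and only if $D_q\Phi(\varepsilon,q)=0$.*

*Proof.* Varying $q$ preserves the area, so the condition is necessary. Conversely, write $\mathcal W'-\mu\mathcal A'=\beta\cdot\omega$. Move $q$ with velocity $\xi$, and write the resulting surfaces as radial graphs in the initial chart. By (7) and the constancy of the area,
$$\varepsilon\,D_q\Phi[\xi]=\int_{S^2}(\beta\cdot\omega)\big(\xi\cdot\omega+O(\varepsilon|\xi|)\big).$$
If $D_q\Phi=0$, taking $\xi=\beta$ gives $\beta=0$. ∎

**Lemma 9.** *There is a smooth function $R$ such that*
$$\Phi=16\pi-\tfrac{8\pi}3\varepsilon^2E,\qquad E(\varepsilon,q)=\mathrm{Sc}(q)+\varepsilon^2\Psi(q)+\varepsilon^4R(\varepsilon,q).$$

*Proof.* Differentiate (6) repeatedly at $\varepsilon=0$. This shows that the coefficient of $\varepsilon^k$ in $\Phi$ is a universal polynomial of weight $k$ in the Taylor coefficients of $g$ in normal coordinates at $q$. It is independent of the frame.

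By Weyl's invariant theory (see [G]), such invariants of weight 2 are multiples of $\mathrm{Sc}$. Those of weight 4 are spanned by $\Delta\mathrm{Sc}$, $\mathrm{Sc}^2$, $|\mathrm{Ric}|^2$ and $|\mathrm{Rm}|^2$. In dimension three, $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2-\mathrm{Sc}^2$. Since $\Phi$ is smooth and even in $\varepsilon$,
$$E=c_0\mathrm{Sc}+\varepsilon^2\big(c_1\Delta\mathrm{Sc}+c_2\mathrm{Sc}^2+c_3|\mathring{\mathrm{Ric}}|^2\big)+\varepsilon^4R$$
with universal constants $c_i$. Two families of metrics determine them.

First take $g=(1-k_1r^2-k_2r^4)^{-1}dr^2+r^2g_{S^2}$. Then $\mathrm{Sc}=6k_1+10k_2r^2$, and at the origin $\Delta\mathrm{Sc}=60k_2$ and $\mathring{\mathrm{Ric}}=0$. By symmetry, $\Sigma(\varepsilon,0)=\{r=\varepsilon\}$. Its energy is $16\pi(1-k_1\varepsilon^2-k_2\varepsilon^4)$. Hence $c_0=1$, $c_1=\frac1{10}$ and $c_2=0$.

Next take $g=(1+h)^4\delta$, where $h(x)=\frac12P(x,x)$ and $P$ is symmetric and trace-free. Then $\mathrm{Sc}=0$ and $\mathrm{Ric}(0)=-2P$. Dilate by $1/\varepsilon$ and put $\sigma=\varepsilon^2$. The energy of the radial graph $S_\varphi$ in these coordinates is
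$$\int_{S_\varphi}\big(\bar H+4\partial_{\bar\nu}\log(1+\sigma h)\big)^2=16\pi+\int_{S^2}\big(\varphi\,\Delta(\Delta+2)\varphi+64\sigma h\varphi+32\sigma^2h^2\big)+\dots\tag{8}$$
The omitted terms have order at least three in $(\sigma,\varphi)$. The $\sigma^2$ term comes from expanding $(2+8\sigma h/(1+\sigma h))^2$. For the mixed term we used $\Delta_{S^2}h=-6h$ and
$$\int_{S_\varphi}\bar H\,\partial_{\bar\nu}h=-\int_{S_\varphi}P(\bar\nu,\bar\nu)=\int_{S^2}\big(2\nabla h\cdot\nabla\varphi-4h\varphi\big)+\dots=8\int_{S^2}h\varphi+\dots$$

The map $x\mapsto-x$ is an isometry, so $D_q\Phi(\varepsilon,0)=0$. By Lemma 8, $\Sigma(\varepsilon,0)$ is area-constrained Willmore. After dilation it is the graph of some $\varphi=\varepsilon^2\psi+O(\varepsilon^3)$. By (8), its Euler–Lagrange equation at order $\varepsilon^2$ says that $2\Delta(\Delta+2)\psi+64h$ is constant. Integration shows that the constant is zero.

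Thus $\psi=-\frac43h$ modulo $\ker\Delta(\Delta+2)$. Since $\int_{S^2}h^2=\frac{2\pi}{15}|P|^2$, the coefficient of $\varepsilon^4$ in (8) is
$$-\tfrac{32}3\int_{S^2}h^2=-\tfrac{16\pi}{45}|\mathrm{Ric}(0)|^2 .$$
Hence $c_3=\frac2{15}$. ∎

**Proof of Theorem 1.** Let $\varepsilon=\varepsilon(t)$ and $b_t$ be as in Proposition 7. For $|\xi|\le\frac12$, put $q=\exp_{b_t}(\varepsilon\xi)$. For small $t$, the surface $\varepsilon^{-1}\exp_q^{-1}(\Sigma_t)$ is a radial graph $S_{\varphi}$. As $t\to0$, the function $1+\varphi$ converges smoothly in $(\xi,\omega)$ to the radial function of $S^2-\xi$, which is
$$-\xi\cdot\omega+\sqrt{1-|\xi|^2+(\xi\cdot\omega)^2}.$$
Hence the map $\xi\mapsto\int_{S^2}\varphi\,\omega$ converges in $C^1$ to $\xi\mapsto-\frac{4\pi}3\xi$. For small $t$ it has a unique zero, which is non-degenerate and tends to $0$. By the implicit function theorem, the corresponding point $q(t)$ depends smoothly on $t$.

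With this centre, the pair $(\varphi,\varepsilon^2\lambda(t))$ solves (6). It tends to zero, because $\lambda$ is bounded. By uniqueness, $\Sigma_t=\Sigma(\varepsilon(t),q(t))$ for small $t$.

The normal speed of a foliation vanishes nowhere. If $\dot\varepsilon=0$ at some small $t$, then (7) would either vanish identically or change sign. So $\dot\varepsilon\neq0$, and we may use $\varepsilon$ as the parameter.

The estimates for $\varphi_\varepsilon$ and $W$ follow from the construction of $\Sigma(\varepsilon,q)$. The leaf encloses $p$, so $\operatorname{dist}(p,q(\varepsilon))\le\varepsilon+C\varepsilon^3$. Finally, Lemmas 8 and 9 give
$$D_qE(\varepsilon,q(\varepsilon))=0.\tag{9}$$
Letting $\varepsilon\to0$ gives $\nabla\mathrm{Sc}(p)=0$. ∎

## 7. Counting the foliations

We use normal coordinates at $p$ throughout this section.

**Lemma 10.** *Let $q(\varepsilon)$ solve (9) and be smooth on $[0,\varepsilon_0)$, with $q(0)=p$ and $|q'(0)|<1$. Then the spheres $\Sigma(\varepsilon,q(\varepsilon))$, for small $\varepsilon>0$, form an admissible Willmore foliation centred at $p$. After dilation by $1/\varepsilon$, they converge smoothly to $q'(0)+S^2$.*

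*Proof.* The spheres have area $4\pi\varepsilon^2$ and satisfy (1) by Lemma 8. They are parametrised by $\varepsilon Y(\omega,\varepsilon)$, where $Y$ is smooth up to $\varepsilon=0$ and $Y(\omega,0)=q'(0)+\omega$. In polar coordinates this parametrisation is
$$(\omega,\varepsilon)\mapsto\big(Y/|Y|,\ \varepsilon|Y|\big)\in S^2\times[0,\infty).$$
Since $|q'(0)|<1$, it restricts to a diffeomorphism of $S^2\times\{0\}$, and its differential is invertible there. By compactness, it maps some $S^2\times[0,\varepsilon_1)$ diffeomorphically onto a neighbourhood of $S^2\times\{0\}$. ∎

**Proof of Theorem 2.** Let $L=\nabla^2\mathrm{Sc}(p)$ and $T=\nabla^3\mathrm{Sc}(p)$. Since $p$ is critical, these agree with the coordinate derivatives at the origin. For $v\in N$ and $w\in N^\perp$, define
$$\Gamma(\varepsilon,v,w)=\varepsilon^{-2}\,(D_qE)(\varepsilon,\ \varepsilon v+\varepsilon^2w).$$
By Lemma 9 and Taylor's theorem, $\Gamma$ extends smoothly to $\varepsilon=0$, with
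$$\Gamma(0,v,w)=Lw+\tfrac12T(v,v,\cdot)+d\Psi_p.$$
The $N$-component of the right side is $dc(v)$, and $L$ is invertible on $N^\perp$. So the zeros of $\Gamma(0,\cdot,\cdot)$ correspond bijectively to the critical points $v$ of $c$, with $w$ determined by $v$. The differential is block triangular, so a zero is non-degenerate exactly when $v$ is.

*Part 1.* Given an admissible foliation, write its centres from Theorem 1 as
$$q(\varepsilon)=\varepsilon v(\varepsilon)+\varepsilon^2w(\varepsilon),\qquad v(\varepsilon)\in N,\quad w(\varepsilon)\in N^\perp .$$
The distance estimate gives $|v(\varepsilon)|\le1+C\varepsilon^2$. Together with (9), it also gives $Lq(\varepsilon)=O(\varepsilon^2)$, so $w(\varepsilon)$ is bounded.

By (9), $\Gamma(\varepsilon,v(\varepsilon),w(\varepsilon))=0$. Hence the limit set of the curve $(v(\varepsilon),w(\varepsilon))$ as $\varepsilon\to0$ is nonempty and consists of zeros of $\Gamma(0,\cdot,\cdot)$ with $|v|\le1$. Along any sequence with $v(\varepsilon)\to v$, the rescaled leaves converge to $v+S^2$. This proves Part 1.

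*Part 2.* Let $v$ be as in the statement, and let $(v,w)$ be the corresponding non-degenerate zero. By the implicit function theorem, the zeros of $\Gamma$ near $(0,v,w)$ form a single smooth curve parametrised by $\varepsilon$. This curve gives a solution of (9) with $q(0)=p$ and $q'(0)=v$. Lemma 10 then gives the required foliation.

Now take any admissible foliation that has $v+S^2$ as a subsequential limit. Its limit set from Part 1 contains $(v,w)$. This set is connected, because it is the limit set of a bounded continuous curve. Since $(v,w)$ is an isolated zero, the whole curve converges to it. For small $\varepsilon$ the curve therefore coincides with the one just constructed, and so do the leaves. ∎

**Proof of Theorem 3.** If $\mathrm{Sc}$ is constant, then for $\varepsilon>0$ equation (9) becomes
$$\tfrac2{15}\,D|\mathrm{Ric}|^2(q)+\varepsilon^2D_qR(\varepsilon,q)=0.$$
By Theorem 1, the centres of an admissible foliation solve this equation and tend to $p$. So $p$ must be a critical point of $|\mathrm{Ric}|^2$.

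If this critical point is non-degenerate, the implicit function theorem gives a unique solution $q(\varepsilon)$ near $p$. This proves uniqueness. The solution is smooth with $q(0)=p$ and $q'(0)=0$, so Lemma 10 proves existence. ∎
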